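\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\hat}{\widehat}
\renewcommand{\theenumi}{\roman{enumi}}

\title[A mean value property for insertion processes]{A mean value property and the classification of finitely dependent insertion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levy proved that, among finite graphs on which the insertion algorithm of Holroyd and Liggett is eventually consistent, only $K_{r,r,r}$ and $K_{r,r,r,r}$, possibly with isolated vertices added, yield a finitely dependent process. We give a short self-contained proof. Comparing the consistency equations for two consecutive word lengths shows that building numbers have a mean value property. The local structure of the graph follows by applying this property to alternating words, without computing their building numbers. We then extend the classification to all loopless weighted digraphs with a symmetric edge set, a class that contains both of the weighted families classified by Levy.
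\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_i)_{i\in\Z}$ be a stationary process with values in a finite set. We call $X$ {\bf $k$-dependent} if its past $(X_i)_{i<0}$ is independent of $(X_i)_{i\geq k}$, and {\bf finitely dependent} if some $k\geq 0$ has this property. We call $X$ a {\bf $q$-coloring} if it takes $q$ values and $X_0\neq X_1$ almost surely.

Holroyd and Liggett \cite{HL} discovered that a coloring can be finitely dependent. Their construction inserts colors into a word in random order. It makes sense for every $q\geq 2$, but the result is finitely dependent only for $q=3$ and $q=4$. It remains a principal source of finitely dependent processes obeying hard constraints; see \cite{CT} for a recent account. Following a suggestion of Holroyd, Levy \cite{Levy} studied what happens when consecutive letters are required to be adjacent in a given graph, rather than merely distinct.

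Here is the construction. Let $G$ be a finite simple graph with vertex set $V$ and at least one edge. A word $x=x_1\cdots x_n\in V^n$ is a {\bf walk} if any two consecutive letters are adjacent. Let the letters of $x$ arrive at their positions one at a time. An order of arrival is a {\bf building} of $x$ if at every stage the letters present, read from left to right, form a walk. Take a uniform word in $V^n$ and an independent uniform order, and let $P_n$ be the law of the word given that the order is a building of it.

The graph has {\bf property (C)} if, for every $n$, erasing the first letter and erasing the last letter both carry $P_{n+1}$ to $P_n$. It has {\bf property (EC)} if this holds for all large $n$. In either case Kolmogorov's extension theorem gives a stationary process $X$ such that $(X_1,\ldots,X_n)$ has law $P_n$ for all large $n$, and for all $n$ under (C). This is the {\bf insertion process} of $G$. Write $K_{r,\ldots,r}$ for a complete multipartite graph whose parts all have size $r\geq 1$. Our purpose is to give a simpler proof of the main theorem of \cite{Levy}.

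\begin{thm}[Levy]\label{thm:main}
Let $G$ have property (EC). Its insertion process is $k$-dependent if and only if, after its isolated vertices are removed, $G$ is $K_{r,r,r}$ and $k\geq 2$, or $G$ is $K_{r,r,r,r}$ and $k\geq 1$. These two families have property (C), and a graph with property (C) has no isolated vertices.
\end{thm}

The construction also applies to a {\bf weighted digraph}, that is, a function $w\colon V^2\to[0,\infty)$; see Section~\ref{sec:weighted}. Weights produce no further examples when the edge set is symmetric.

\begin{thm}\label{thm:weighted}
Let $w$ be a nonzero weighted digraph such that $w(a,a)=0$ for all $a$, and $w(a,b)>0$ exactly when $w(b,a)>0$. If $w$ has property (EC) and its insertion process is finitely dependent, then every positive weight equals $1$. Thus $w$ is one of the graphs in Theorem~\ref{thm:main}.
\end{thm}

Levy proved this when all positive weights are equal \cite[Theorem~2]{Levy}, and, assuming (C), when all off-diagonal weights are positive \cite[Theorem~3]{Levy}. Theorem~\ref{thm:weighted} contains both cases. It also shows that (EC) suffices in the second, which was left open in \cite[Question~2]{Levy}.

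The new ingredient in the proof of Theorem~\ref{thm:main} is a mean value property. Write $B(x)$ for the number of buildings of $x$, and assume (EC). If $y$ is a long walk ending at $a$, and $b$ is a neighbor of $a$, then
\begin{quote}
$B(yb)$ is the average of $B(yv)$ over the neighbors $v$ of $a$ that are not adjacent to $b$.
\end{quote}
For an alternating word $y$, the numbers being averaged take at most two values. When the average is the larger value, every term must equal it, and this forces edges to be present in $G$.

The plan of reducing to complete multipartite graphs is Levy's, as are the use of alternating words and the conclusions of Lemmas~\ref{lem:triangle} and~\ref{lem:local} below. His route to Lemma~\ref{lem:local} evaluates building numbers in closed form, recovers degrees and triangle counts from their dependence on the word length, and then compares the buildings of two further words order by order \cite[Lemmas~10--12]{Levy}. The mean value property replaces all three steps. We also avoid his analysis of strongly connected components, and we prove the case of complete graphs, which he quotes from \cite{HL}. For weighted digraphs, one argument about growth rates replaces the separate treatments of the two families in \cite[Lemmas~14, 17 and~18]{Levy}.

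Several other ideas are borrowed. The recurrence \eqref{eq:rec} is from \cite{HL}, and Lemma~\ref{lem:star} carries out, on an arbitrary graph, the computation used there to prove consistency for complete graphs. The trace argument in Lemma~\ref{lem:triangle} is that of \cite[Lemma~8]{Levy}. Subsection~\ref{sub:multi} adapts the method of Holroyd, Hutchcroft and Levy \cite{HHLcycle,HHLmallows}: the $\star$ notation is theirs, and $k(q-2)=2$ is the critical case of their tuning equation. The graph-theoretic step in Subsection~\ref{sub:proof} is a case of Olariu's theorem on paw-free graphs \cite{Olariu}; see also \cite[Lemma~16]{Levy}. We prove everything that we use from these sources.

\subsection*{Open questions}
Our test words traverse an edge back and forth, so they require a symmetric edge set. The following combination of \cite[Questions~3 and~4]{Levy} is therefore not settled here.

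\begin{question}
Is every loopless, strongly connected weighted digraph with property (EC) and a finitely dependent insertion process equal to $K_{r,r,r}$ or $K_{r,r,r,r}$?
\end{question}

\subsection*{Overview}
Section~\ref{sec:insertion} sets up the recurrence for building numbers and disposes of disconnected and triangle-free graphs. Section~\ref{sec:graphs} proves Theorem~\ref{thm:main}. Section~\ref{sec:weighted}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:weighted}.

\section{Insertion on Graphs}\label{sec:insertion}

We write $a\sim b$ for adjacency and $d(a)$ for the degree of $a$. Note that $a\not\sim a$. Words of length $0$ or $1$ count as walks, and $\hat x_i$ denotes $x$ with its $i$th letter deleted.

The {\bf building number} $B(x)$ is the number of buildings of $x$, with $B(\emptyset)=1$. It is positive exactly when $x$ is a walk, since a walk can be built from left to right. Sorting buildings by the letter that arrives last gives
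\begin{equation}\label{eq:rec}
B(x)=\sum_{i=1}^n B(\hat x_i)\qquad\text{for every walk $x$ of length $n\geq 1$.}
\end{equation}
We have $P_n(x)=B(x)/Z_n$, where $Z_n=\sum_{x\in V^n}B(x)$.

\subsection{Consistency}
The symbol $\star$ stands for a letter that is summed over $V$. For example, $B(x{\star})=\sum_{v\in V}B(xv)$ and $B(x\star^k y)=\sum_{u\in V^k}B(xuy)$. Property (C) says that for every $n$ there is a constant $C_n$ with
\begin{equation}\label{eq:cons}
B(x{\star})=B({\star}x)=C_nB(x),\qquad x\in V^n.
\end{equation}
Summing over $x$ shows that $C_n=Z_{n+1}/Z_n$. Property (EC) says the same for all large $n$. The following identity holds in every graph.

\begin{lemma}\label{lem:star}
If $x=yb$ is a walk of length $n\geq 1$ with last letter $b$, then
\[
B(x{\star})=\sum_{i=1}^nB(\hat x_i{\star})+d(b)B(x)-\sum_{v\not\sim b}B(yv).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:rec} to $xv$ and sum over $v\sim b$. Deleting $v$ contributes $d(b)B(x)$. Deleting $x_i$ with $i<n$ contributes $B(\hat x_i{\star})$, because $\hat x_i$ still ends in $b$. Deleting $x_n=b$ contributes
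\[
\sum_{v\sim b}B(yv)=B(\hat x_n{\star})-\sum_{v\not\sim b}B(yv).\qedhere
\]
\end{proof}

\subsection{Consequences of finite dependence}

\begin{lemma}\label{lem:triangle}
Let $G$ have property (EC) and no isolated vertices. If its insertion process $X$ is $k$-dependent, then $G$ is connected and contains a triangle.
\end{lemma}

\begin{proof}
Each vertex begins walks of all lengths, so it is a value of $X_0$ with positive probability. By independence, $\P(X_0=a,\,X_{k+1}=b)>0$ for all $a,b\in V$. Hence $G$ is connected.

Suppose there is no triangle. Then deleting an interior letter of a walk never leaves a walk, so \eqref{eq:rec} gives $B(x)=2^{n-1}$ for all walks of length $n\geq 1$. Thus for large $n$, given $X_1,\ldots,X_n$, the letter $X_{n+1}$ is a uniform neighbor of $X_n$. In other words, $X$ is a simple random walk. Let $Q$ be its transition matrix. By $k$-dependence the rows of $Q^{k+1}$ are all equal, so the stochastic matrix $Q$ has eigenvalues $1,0,\ldots,0$ and trace $1$. But its diagonal entries are zero.
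\end{proof}

\section{Unweighted Graphs}\label{sec:graphs}

This section proves Theorem~\ref{thm:main} in three steps.
\begin{enumerate}
\item Subsection~\ref{sub:mean} derives the mean value property and reads off the local structure of a graph with property (EC).
\item Subsection~\ref{sub:multi} finds the range of dependence for $K_{r,\ldots,r}$.
\item Subsection~\ref{sub:proof} shows that no other graphs need be considered.
\end{enumerate}

\subsection{The mean value property}\label{sub:mean}

\begin{lemma}\label{lem:local}
Let $G$ have property (EC).
\begin{enumerate}
\item Adjacent vertices have equal degrees, and all edges lie in the same number of triangles.
\item A vertex with a neighbor in a triangle has at least two neighbors in that triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n\geq 3$ such that \eqref{eq:cons} holds for lengths $n-1$ and $n$, and put $t=C_n-C_{n-1}$. In Lemma~\ref{lem:star} the left side is $C_nB(x)$, and by \eqref{eq:rec} the first sum on the right is $C_{n-1}B(x)$. So every walk $yb$ of length $n$ satisfies
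\begin{equation}\label{eq:mean}
\sum_{v\not\sim b}B(yv)=\bigl(d(b)-t\bigr)B(yb).
\end{equation}

Let $b$ and $c$ be neighbors of a vertex $a$, possibly equal, and let $y=\cdots caca$ be the alternating word of length $n-1$. The nonzero terms on the left of \eqref{eq:mean} are indexed by
\[
D=\{v\colon v\sim a,\ v\not\sim b\},
\]
a set that contains $b$ and does not depend on $c$.

\emph{For $v\sim a$, the number $B(yv)$ depends only on whether $v\sim c$, and it is strictly larger when $v\sim c$.} Indeed, the buildings of a word are determined by which pairs of positions carry adjacent letters, and adding such pairs destroys no building. Moreover, the order that runs from left to right, except that $v$ arrives before the final $a$, is a building exactly when $v\sim c$.

First take $c=b$. Then $B(yv)=B(yb)>0$ for all $v\in D$, so \eqref{eq:mean} gives $|D|=d(b)-t$. The number of triangles on $ab$ is therefore
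\[
d(a)-|D|=t+d(a)-d(b).
\]
This number is symmetric in $a$ and $b$, so $d(a)=d(b)$ and it equals $t$. This proves (i).

Since $|D|=d(b)-t$, equation \eqref{eq:mean} says that $B(yb)$ is the average of $B(yv)$ over $v\in D$. Now let $abc$ be a triangle. Then $B(yb)$ is the larger of the two possible values, so every term of the average takes that value. That is, every $v\in D$ is adjacent to $c$. So each neighbor of $a$ is adjacent to $b$ or to $c$, which proves (ii).
\end{proof}

\subsection{Complete multipartite graphs}\label{sub:multi}

In this subsection $G=K_{r,\ldots,r}$ has $q\geq 2$ parts. The vertices not adjacent to a given vertex are the $r$ members of its own part, and replacing a letter by one of these does not change $B$.

\begin{lemma}\label{lem:gap}
For $k,m,n\geq 1$ and walks $x\in V^m$ and $y\in V^n$,
\begin{multline*}
B(x\star^k y)=\sum_{i=1}^mB(\hat x_i\star^k y)+\sum_{j=1}^nB(x\star^k\hat y_j)\\
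+r\bigl(k(q-2)-2\bigr)B(x\star^{k-1}y).
\end{multline*}
\end{lemma}

\begin{proof}
Apply \eqref{eq:rec} to $xuy$ and sum over those $u\in V^k$ for which it is a walk. The ends of any edge have $r(q-2)$ common neighbors, so deletion at each of the $k$ positions of $u$ contributes $r(q-2)B(x\star^{k-1}y)$.

As in Lemma~\ref{lem:star}, deleting $x_i$ contributes $B(\hat x_i\star^k y)$, except that for $i=m$ the terms with $u_1\not\sim x_m$ are missing. In those terms $u_1$ may be replaced by $x_m$, so they total $rB(x\star^{k-1}y)$. The letters of $y$ are handled symmetrically.
\end{proof}

\begin{lemma}\label{lem:multi}
The graph $K_{r,\ldots,r}$ has property (C). Its insertion process $X$ is $k$-dependent exactly when $q=3$ and $k\geq 2$, or $q=4$ and $k\geq 1$.
\end{lemma}

\begin{proof}
Here Lemma~\ref{lem:star} reads $B(x{\star})=\sum_iB(\hat x_i{\star})+r(q-2)B(x)$. Induction using \eqref{eq:rec} gives $B(x{\star})=\bigl(rq+nr(q-2)\bigr)B(x)$ for $x\in V^n$, both sides being zero if $x$ is not a walk. Reversing words gives the same for $B({\star}x)$, so (C) holds.

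Consequently $X$ is $k$-dependent if and only if there are constants $c_{m,n}$, for $m,n\geq 0$, such that
\begin{equation}\label{eq:factor}
B(x\star^k y)=c_{m,n}B(x)B(y),\qquad x\in V^m,\ y\in V^n.
\end{equation}
(Summation forces $c_{m,n}=Z_{m+k+n}/(Z_mZ_n)$.) By (C), this is automatic when $m=0$ or $n=0$, and both sides vanish unless $x$ and $y$ are walks.

If $k(q-2)=2$, then Lemma~\ref{lem:gap} and \eqref{eq:rec} give \eqref{eq:factor} by induction on $m+n$, with $c_{m,n}=c_{m-1,n}+c_{m,n-1}$.

Conversely, suppose $X$ is finitely dependent, and take the least $k$ for which it is $k$-dependent. Since $X_0\neq X_1$ almost surely, $k\geq 1$. Substituting \eqref{eq:factor} in Lemma~\ref{lem:gap} gives, for $m,n\geq 1$,
\[
r\bigl(k(q-2)-2\bigr)B(x\star^{k-1}y)=(c_{m,n}-c_{m-1,n}-c_{m,n-1})B(x)B(y).
\]
If the coefficient on the left were nonzero, $X$ would be $(k-1)$-dependent. So $k(q-2)=2$, whose solutions are $(q,k)=(3,2)$ and $(4,1)$. The lemma follows, since $k$-dependence implies $(k+1)$-dependence.
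\end{proof}

\subsection{Reduction to the multipartite case}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isolated vertex $a$ has $B(a{\star})=0$ and $B(a)=1$, so it is incompatible with (C). Isolated vertices do not affect $P_n$ for $n\geq 2$, so we may assume there are none. By Lemma~\ref{lem:multi}, it remains to show that a graph $G$ with property (EC) and a finitely dependent insertion process is of the form $K_{r,\ldots,r}$. Lemmas~\ref{lem:triangle} and~\ref{lem:local}(i) show that $G$ is connected and regular, and that every edge lies in a triangle.

Let $T$ be a triangle. We claim that every vertex has at least two neighbors in $T$. This holds for the vertices of $T$. Suppose it holds for $c$, with neighbors $a,b\in T$, and let $v\sim c$. Lemma~\ref{lem:local}(ii), applied to the triangle $abc$, shows that $v$ is adjacent to $a$ or $b$. Applied to $T$, it then shows that $v$ has two neighbors in $T$. The claim follows by connectedness.

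Since every edge lies in a triangle, every vertex is therefore adjacent to at least one end of every edge. Equivalently, $a\not\sim v$ and $v\not\sim b$ imply $a\not\sim b$. Thus non-adjacency is an equivalence relation, and $G$ is complete multipartite. Its parts have equal sizes because it is regular.
\end{proof}

\section{Weighted digraphs with a symmetric edge set}\label{sec:weighted}

Throughout this section $w$ is a nonzero weighted digraph such that the relation $w(a,b)>0$ is adjacency in a simple graph $G$. Edges, walks and triangles refer to $G$. As in \cite[Section~2]{Levy}, a letter $v$ that arrives between $a$ and $b$ contributes the factor $w(a,v)w(v,b)$, where a missing neighbor contributes $1$. The building number $B(x)$ is the sum, over all orders of arrival, of the product of these factors. Thus $B(\emptyset)=1$, and every word of length $n\geq 1$ satisfies
\begin{equation}\label{eq:wrec}
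B(x)=\sum_{i=1}^n w(x_{i-1},x_i)\,w(x_i,x_{i+1})\,B(\hat x_i),
\end{equation}
with factors involving $x_0$ or $x_{n+1}$ omitted. Again $B(x)>0$ exactly when $x$ is a walk. The laws $P_n=B/Z_n$, property (EC), the constants $C_n$ and the insertion process $X$ are defined as before. We assume (EC) from now on.

If no three consecutive letters of a walk $x$ form a triangle, then only the two end terms of \eqref{eq:wrec} survive, and by induction
\begin{equation}\label{eq:flat}
B(x)=2^{n-1}w(x_1,x_2)\cdots w(x_{n-1},x_n).
\end{equation}

The idea is to compute $C_n$ in two ways. Averaging over all words shows that it grows linearly. On alternating words it involves exponentials whose bases depend on the weights.

\begin{lemma}\label{lem:linear}
There is a constant $t$ such that $C_{n+1}-C_n=t$ for all large $n$. If $G$ contains a triangle, then $t>0$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:wrec} over all words of length $n+1$ and divide by $Z_n$. For large $n$ this gives
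\[
C_n=\E\sum_{v\in V}\Bigl[w(v,X_1)+\sum_{i=1}^{n-1}w(X_i,v)w(v,X_{i+1})+w(X_n,v)\Bigr].
\]
By stationarity we may take $t=\E\sum_vw(X_1,v)w(v,X_2)$. Every edge is a value of $(X_1,X_2)$ with positive probability, so $t>0$ if there is a triangle.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $a\sim b$, and let $N$ be the set of common neighbors of $a$ and $b$. Then
\[
w(a,v)w(b,v)=1\quad\text{for all }v\in N,\qquad\text{and}\qquad 2t=\sum_{v\in N}\bigl(1+w(a,v)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $v\in V$ and put $\alpha=w(a,v)$, $\beta=w(b,v)$ and $\lambda=\sqrt{\alpha\beta}$. Let $f_n=B(yv)/B(y)$, where $y=\cdots baba$ has length $n$, and define $g_n$ in the same way from $\cdots abab$. Then $f_1=2\alpha$ and $g_1=2\beta$. In the recurrence \eqref{eq:wrec} for $B(yv)$, only the deletions of the two ends of $y$ and of $v$ can contribute. Dividing by $B(y)$ and using \eqref{eq:flat}, we get for $n\geq 2$
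\[
f_n=\tfrac12(f_{n-1}+\alpha g_{n-1})+\alpha,\qquad
g_n=\tfrac12(g_{n-1}+\beta f_{n-1})+\beta.
\]
The increments start from $f_2-f_1=g_2-g_1=\lambda^2$ and obey the same recurrences without the constant terms. By induction, for $n\geq 0$,
\begin{equation}\label{eq:increment}
f_{n+2}-f_{n+1}=\frac{\lambda(\lambda+\alpha)}{2}\Bigl(\frac{1+\lambda}{2}\Bigr)^{n}+\frac{\lambda(\lambda-\alpha)}{2}\Bigl(\frac{1-\lambda}{2}\Bigr)^{n},
\end{equation}
and likewise for $g$ with $\beta$ in place of $\alpha$.

Now sum \eqref{eq:increment} over $v\in V$. For large $n$ the left side becomes $C_{n+2}-C_{n+1}=t$. On the right only $v\in N$ contribute. For such $v$, the first term has a positive coefficient and a base greater than $\frac12$, while the second has a base less than $\frac12$. So no base greater than $\frac12$ can cancel. Geometric sequences with distinct nonzero bases are linearly independent, even when restricted to large $n$, and the sum is constant. Hence every base greater than $\frac12$ equals $1$. That is, $\lambda=1$ for all $v\in N$. The right side of \eqref{eq:increment} then equals $(1+\alpha)/2$ for $n\geq 1$, which gives the formula for $t$.
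\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $G$ had no triangle, then by \eqref{eq:flat} the process $X$ would be a Markov chain on the non-isolated vertices, with transition probabilities $w(a,b)/\sum_vw(a,v)$. This matrix has zero diagonal, so the trace argument of Lemma~\ref{lem:triangle} would contradict finite dependence. Hence $G$ has a triangle, and $t>0$.

Let $a\sim b$, and let $N$ be as in Lemma~\ref{lem:weights}. It is nonempty because $t>0$. Reversing words shows that the transpose of $w$ also has property (EC). For $v\in N$, apply the first assertion of Lemma~\ref{lem:weights} to the transpose, with the edges $bv$ and $av$. This gives
\[
w(a,b)w(a,v)=1\qquad\text{and}\qquad w(b,a)w(b,v)=1.
\]
Since $w(a,v)w(b,v)=1$, it follows that $w(a,b)w(b,a)=1$. The second assertion of the lemma now reads $2t=|N|\bigl(1+1/w(a,b)\bigr)$, and exchanging $a$ and $b$ shows that $w(a,b)=w(b,a)$. Therefore $w(a,b)=1$.
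\end{proof}

\end{document}
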